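\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\bH}{\mathbf H}
\newcommand{\bV}{\mathbf V}
\newcommand{\bS}{\mathbb S}
\newcommand{\sA}{\mathsf A}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Flows passing a cone with friction and large swirl]{Axisymmetric Navier--Stokes flows passing a cone with wall friction and large swirl}
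\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
(A) We study the axially symmetric Navier--Stokes equations between two coaxial cones, with opening angle $L\le\pi/3$, under Navier's slip condition with friction of arbitrary finite size. Every finite energy datum with
\[
\sup r|v_{0,\theta}|\le 3\cdot10^{-5}\,L^{-2}
\]
generates a global solution that is bounded and strong for $t>0$. The threshold is independent of the friction and of the other two components, and it tends to infinity as $L\to0$. Li, Yang and Zhang proved global regularity for zero friction, zero angular momentum, a special class of $C^2$ data and a small absolute threshold.

(B) Under a lower threshold, still unbounded as $L\to0$, the friction coefficient may blow up at the vertex at the scaling-critical rate $1/|x|$. We also show that the solutions in (A) are stable under perturbations without symmetry. The case of arbitrary swirl in a fixed cone remains open.
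\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem and related works}
This paper constructs global bounded solutions of
\begin{equation}\label{NS}
\p_tv+v\cdot\na v-\Delta v+\na P=0,\qquad \dv v=0,
\end{equation}
that are axially symmetric. In cylindrical coordinates this means that the components of $v=v_re_r+v_\theta e_\theta+v_3e_3$ do not depend on $\theta$. We write
\[
b=v_re_r+v_3e_3,\qquad \curl b=\omega e_\theta,\qquad \G=rv_\theta,\qquad \Om=\omega/r,
\]
and call $b$ the meridian part of $v$.

When $v_\theta=0$, global regularity goes back to \cite{La,UY}. With swirl it is open in $\mathbb R^3$, even if $\G$ is small in $L^\infty$. The known criteria of this type require $\G$ to decay like $|\ln r|^{-k}$ at the axis, with $k=2$ in \cite{LZ}, $k=3/2$ in \cite{Wei}, and recently any $k>1/4$ in \cite{QL}. Existence theorems for small swirl usually measure smallness against other norms of the data; see \cite{LZ}, and \cite{Ch} for a cylinder with total slip.

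More is known in domains that meet the axis at one point. Zhang \cite{Zh} solved the problem in a cusp region. The cones below were introduced in \cite{LPYZZZ,LYZ}. We use spherical coordinates, $r=\rho\sin\phi$ and $x_3=\rho\cos\phi$.

\begin{defn}\label{dom}
Let $\alpha_1,\alpha_2\ge0$ and $0<L:=\alpha_1+\alpha_2\le\pi/3$. Put $\phi_1=\frac\pi2-\alpha_2$, $\phi_2=\frac\pi2+\alpha_1$ and
\[
D=\{0<\rho<1,\ \phi_1<\phi<\phi_2\}.
\]
Its faces are the conical walls $R_i=\{\phi=\phi_i\}$ and the spherical part $A=\{\rho=1\}$.
\end{defn}

With $\bS v=\frac12(\na v+\na v^T)$ and an axially symmetric friction coefficient $\beta\ge0$, Navier's boundary condition reads
\begin{equation}\label{BC}
v\cdot n=0,\qquad (\bS v\,n)_{\tan}+\beta v_{\tan}=0\qquad\text{on }\p D.
\end{equation}

For $\alpha_1=\alpha_2\le\pi/6$, Li, Pan, Yang, Zeng, Zhang and Zhao \cite{LPYZZZ} obtained global bounded solutions under the condition $v\cdot n=0$, $\curl v\times n=0$, for data with a parity in $x_3$ and $|\G_0|\le1/100$. The closest result to ours is due to Li, Yang and Zhang \cite[Theorem 1.3 and Remark 1.4]{LYZ}. They treat \eqref{BC} with $\beta=0$ and $\alpha_1,\alpha_2\le\pi/6$. Their data lie in an admissible subclass of $C^2(\overline D)$ and satisfy $\int_D\G_0=0$ and $|\G_0|\le C_*$. The formulas in Remark 7.3 and in the proof of Proposition 9.1 of \cite{LYZ} give $C_*<10^{-8}$. A Liouville theorem for steady flows in the infinite cone is proved in \cite{Wu}.

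Throughout, $\|\cdot\|$ is the norm of $L^2(D)$, and integrals without a domain are over $D$. Let $\bH$ be the space of axially symmetric $L^2$ fields orthogonal to $\na H^1(D)$, let $\bV=\bH\cap H^1$, and set
\[
a(v,\varphi)=2\int\bS v:\bS\varphi+2\int_{\p D}\beta\,v\cdot\varphi .
\]

\begin{defn}
A \emph{Leray--Hopf solution} is a field $v\in C_w([0,\infty);\bH)\cap L^2_{\rm loc}([0,\infty);\bV)$ with $v(0)=v_0$ such that
\[
\frac d{dt}\int v\cdot\varphi+a(v,\varphi)+\int(v\cdot\na v)\cdot\varphi=0\quad(\varphi\in\bV),\qquad
\|v(t)\|^2+2\int_0^ta(v,v)\le\|v_0\|^2 .
\]
As in \cite{LYZ}, a solution is \emph{strong} on a time interval if $v\in L^2_tH^2_x\cap H^1_tL^2_x$, $P\in L^2_tH^1_x$, and \eqref{NS}, \eqref{BC} hold almost everywhere. We call $\beta$ \emph{regular} if it is a $C^2[0,1]$ function of $\rho$ on each $R_i$ and a $C^2[\phi_1,\phi_2]$ function of $\phi$ on $A$.
\end{defn}

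Every constant $\beta\in[0,\infty)$ is regular. Put $v_\infty=\gamma re_\theta$ and $P_\infty=\gamma^2r^2/2$, where $\gamma=\int\G_0/\int r^2$ if $\beta\equiv0$, and $\gamma=0$ otherwise. Our main result is the following.

\begin{thm}\label{main}
Let $\beta\ge0$ be regular, and let $v_0\in\bH$ satisfy
\begin{equation}\label{cond}
\sup_Dr|v_{0,\theta}|\le3\cdot10^{-5}\,L^{-2}.
\end{equation}
Then \eqref{NS}, \eqref{BC} has a Leray--Hopf solution that is strong for $t>0$. For every $t_0>0$,
\begin{equation}\label{bounds}
\begin{split}
&\sup_{t\ge t_0}\big(\|v\|_{H^2}+e^{ct}\|v-v_\infty\|_{L^\infty}\big)\\
&\qquad+\int_{t_0}^\infty\big(\|\p_tv\|^2+\|v-v_\infty\|_{H^2}^2+\|\na(P-P_\infty)\|^2\big)\,dt\le C,
\end{split}
\end{equation}
where $c=c(L,\beta)>0$ and $C=C(L,\beta,t_0,\|v_0\|)$. If $v_0\in\bV$, the solution is strong up to $t=0$ and unique. If moreover $v_0\in H^2$ satisfies \eqref{BC}, then \eqref{bounds} holds with $t_0=0$ and $C=C(L,\beta,\|v_0\|_{H^2})$.
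\end{thm}

\begin{rem}
The hypotheses of \cite{LYZ} imply \eqref{cond}, and by uniqueness the two solutions then coincide. Theorem \ref{main} adds friction, and it removes both the admissible class and the condition on the angular momentum. It also allows all three components to be large. Given any $M$, every datum with $|\G_0|\le M$ has a global solution once $L^2\le3\cdot10^{-5}/M$, whatever the size of its meridian part. Large data theorems in thin domains of non-degenerate thickness, such as \cite{RS,Mi}, need no symmetry but bound every component in terms of the thickness.
\end{rem}

A bounded friction coefficient disappears when one zooms in on the vertex. The scale invariant choice is $\beta\sim1/\rho$, and it produces vorticity at full strength on every scale. The next theorem reaches this case. It only asks that, near the vertex, the slip length $1/\beta$ exceed a fixed multiple of the gap $L\rho$.

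\begin{thm}\label{crit}
There is an absolute constant $c_0>0$ with the following property. Let $L\le\pi/4$ and $B<\infty$. Suppose that $\beta$ is measurable, that $v_0\in\bH$, and that
\[
0\le\beta\le B+\frac{c_0}{L\rho},\qquad \sup_Dr|v_{0,\theta}|\le c_0L^{-1/2}.
\]
Then there is a Leray--Hopf solution with $|v|+|\Om|\le C(L,B,t_0,\|v_0\|)$ on $D\times[t_0,\infty)$ for every $t_0>0$. It is unique if $v_0\in\bV$.
\end{thm}

Exact symmetry of the data can be relaxed too. Let $\widehat\bH$ and $\widehat\bV$ be defined like $\bH$ and $\bV$, but without symmetry.

\begin{cor}\label{3d}
Let $\beta$ and $v_0\in\bV$ be as in Theorem \ref{main}. There is $\delta>0$ such that every $\tilde v_0\in\widehat\bV$ with $\|\tilde v_0-v_0\|_{H^1}\le\delta$ has a unique Leray--Hopf solution. This solution lies in the Serrin class $L^4(0,T;L^6)$ for every $T$.
\end{cor}

\begin{rem}
Two natural questions are not settled here. We do not remove the bound on the swirl in a fixed cone, which is asked for in \cite{LYZ}, and we do not reach the no-slip condition $\beta=\infty$. For regular $\beta$ and bounded $\G_0$ of any size, our proof does show that blow-up forces $|\G|$ to exceed $1/(25L^2)$ in every neighbourhood of the vertex; see Proposition \ref{apriori}.
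\end{rem}

\subsection{Difficulties and strategies}
The proof in \cite{LYZ} estimates three quantities at the level of the vorticity, and it uses $\int\G=0$ to obtain a Hardy inequality with small constants. We do not differentiate the swirl equation. Instead we couple $\|\Om\|^2$ with $\int\G^4\rho^{-6}$. This is a version of the pair $(\Om,v_\theta/\sqrt r)$ of Lei and Zhang \cite{LZ}, also used in \cite{Ch}.

The coupling constant turns out to be of order $L^4\sup\G^2$. One factor $L^2$ comes from the Poincar\'e inequality across the gap. The other appears when we integrate the transport term by parts in $\phi$, which replaces $v_\rho$ by the stream function.

Friction helps in the basic energy identity, but it is harmful at the next level. It makes $\Om$ nonzero on the conical walls, all the way to the vertex. We subtract a multiple of the velocity from $\Om$, as was done for planar flows in \cite{CMR} and near the face $A$ in \cite{LYZ}. Our corrector is singular at the vertex. The pressure that it brings in is estimated by orthogonal projection, with no boundary value problem.

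When $\beta\sim1/\rho$, this corrector creates a cubic term that the dissipation cannot absorb. For Theorem \ref{crit} we therefore work in $L^\infty$. The wall values of $\Om$ are bounded by a fraction of $\sup|\Om|$, in the spirit of \cite{CMR,LNP}. The swirl is controlled by a barrier at a scale determined by $\sup|\Om|$, and Nash's estimate \cite{Na} closes the loop.

Section \ref{s2} contains the linear and local theory. Section \ref{s3} bounds $\G$, and Section \ref{s4} proves the main energy estimate. Sections \ref{s5}, \ref{s6} and \ref{s7} prove Theorem \ref{main}, Theorem \ref{crit} and Corollary \ref{3d}.

\section{Setup on the domain $D$}\label{s2}

Unless stated otherwise, $\beta$ is regular and constants may depend on $L$ and $\beta$. We put
\[
\Lambda=\pi^2/L^2\ge9,\qquad \cL_\pm=\Delta\pm\frac2r\p_r .
\]
In $D$ we have $\rho/2\le r\le\rho$. The outer normal satisfies $n_r\le0$ on $R_1\cup R_2$ and $n_r=r$ on $A$.

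\subsection{Basic inequalities}
The domain $D$ is a finite union of Lipschitz spherical sectors. Hence the Sobolev, Rellich, Poincar\'e and Korn inequalities hold in it. Hardy's inequality along rays, and the trace theorem on the rescaled shells $S_k=D\cap\{2^{-k-1}<\rho<2^{-k}\}$, give
\begin{equation}\label{hardy}
\|f/\rho\|+\|\rho^{-1/2}f\|_{L^2(\p D)}\le C\|f\|_{H^1}.
\end{equation}
If $f$ vanishes on $R_1\cup R_2$, the Poincar\'e inequality in $\phi$ and $\frac12\le\sin\phi\le1$ give
\begin{equation}\label{poin}
\|f/\rho\|^2\le\frac2\Lambda\|\na f\|^2 .
\end{equation}

The only rigid motions in $\bV$ are the multiples of $re_\theta$. By compactness, $a(u,u)\ge c\|u\|_{H^1}^2$ for $u\in\bV$, provided that $\beta\not\equiv0$ or $\int ru_\theta=0$. For $\beta\equiv0$, strong solutions conserve $\int\G$, as one sees by testing with $re_\theta$. Thus in all cases $u=v-v_\infty$ satisfies $\frac d{dt}\|u\|^2+2a(u,u)=0$, and
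\begin{equation}\label{energy}
\|v(t)\|\le\|v_0\|,\qquad\|u(t)\|\le e^{-ct}\|v_0\|,\qquad\int\!\big(\|u\|_{H^1}^2+\|b\|_{H^1}^2\big)\,dt\le C\|v_0\|^2,
\end{equation}
where the last integral is over the whole lifespan.

\subsection{Estimates based on the Biot--Savart law}
Let $\Sigma$ be the section of $D$ in the $(r,x_3)$ half plane. Let $\cH$ be the completion of $C_c^\infty(\Sigma)$ in the norm $\|\na\psi/r\|$. Since $\Sigma$ is simply connected, the meridian fields in $\bH$ are exactly
\[
b^\psi=\curl(\psi e_\theta/r),\qquad\psi\in\cH .
\]
For such a field, $v_\rho=\p_\phi\psi/(r\rho)$, $|b^\psi|=|\na\psi|/r$ and $-\cL_-\psi=r\omega$. With $\psi=\sqrt r\,\tilde\psi$, the last equation becomes
\begin{equation}\label{flat}
-(\p_r^2+\p_3^2)\tilde\psi+\frac3{4r^2}\tilde\psi=\sqrt r\,\omega .
\end{equation}
The same substitution and the Poincar\'e inequality in $\phi$ give
\begin{equation}\label{hardypsi}
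\|\na\psi/r\|^2=2\pi\int_\Sigma\Big(|\na\tilde\psi|^2+\frac{3\tilde\psi^2}{4r^2}\Big)dr\,dx_3\ge\Big(\Lambda+\frac34\Big)\Big\|\frac\psi{r\rho}\Big\|^2 .
\end{equation}

In the variables $(\ln\rho,\phi)$, $\Sigma$ is a half strip, and $\rho^2(\p_r^2+\p_3^2)$ is the flat Laplacian. So the local $H^2$ estimates for Dirichlet and Neumann problems in rectangles \cite{Gr} hold on all rescaled shells with one constant. The local $H^3$ estimate for the Dirichlet problem holds as well if the right side is a sum of $H^1$ functions, each vanishing on $A$ or on $R_1\cup R_2$. Indeed, an odd reflection removes the corner for each summand.

\begin{lemma}\label{BS}
Let $\psi\in\cH$, $b=b^\psi$ and $j\in\{1,2,3\}$. If $\rho^{1-j}\omega\in L^2$, then
\[
\Big\|\frac\psi{r\rho^{j+1}}\Big\|\le\frac{\|\rho^{1-j}\omega\|}{\Lambda+\frac34-j^2},\qquad
\|\rho^{-j}b\|+\|\rho^{1-j}\na b\|\le C\|\rho^{1-j}\omega\|.
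\]
For $j=3$, the first constant is at most $12/\Lambda$.
\end{lemma}

\begin{proof}
Let $w=\max(\rho,\epsilon)^{-j}$ and $N=\|w\psi/(r\rho)\|$. Test the equation for $\psi$ with $w^2\psi$ and use \eqref{hardypsi}:
\[
\Big(\Lambda+\frac34\Big)N^2\le\Big\|\frac{\na(w\psi)}r\Big\|^2=\int\frac{\omega w^2\psi}r+\Big\|\frac{w'\psi}r\Big\|^2\le\|\rho w\omega\|N+j^2N^2 .
\]
Letting $\epsilon\to0$ gives the first bound. The second follows by summing the local $H^2$ estimates over the shells. Finally, $\Lambda-\frac{33}4\ge\Lambda/12$ because $\Lambda\ge9$.
\end{proof}

\subsection{Strong solutions}
In terms of $\G$ and $\omega$, the tangential part of \eqref{BC} says
\begin{equation}\label{BC2}
\p_n\G=\Big(\frac{2n_r}r-2\beta\Big)\G,\qquad
\omega=\begin{cases}-2\beta v_\rho&\text{on }R_1,\\ 2\beta v_\rho&\text{on }R_2,\\ 2(1-\beta)v_\phi&\text{on }A.\end{cases}
\end{equation}
Let $\beta_1(\rho)$, $\beta_2(\rho)$, $\beta_A(\phi)$ be the restrictions of $\beta$ to the faces. Define
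\[
m=\frac2L\big[(\phi-\phi_1)\beta_2(\rho)-(\phi_2-\phi)\beta_1(\rho)\big]e_\rho+2\big(1-\beta_A(\phi)\big)e_\phi .
\]
Then $|\na^jm|\le C\rho^{-j}$ for $j\le2$. Since $v_\phi=0$ on the walls and $v_\rho=0$ on $A$, the condition on $\omega$ becomes
\begin{equation}\label{defO}
\cO:=\Om-\frac{b\cdot m}r=0\qquad\text{on }\p D.
\end{equation}
Let $\sA$ be the self-adjoint operator in $\bH$ defined by the form $a$. Write
\[
\|v\|_*=\|\na^2v\|+\|\na v/\rho\|+\|v/\rho^2\| .
\]
Sobolev's inequality on the shells gives $|v|\le C\rho^{1/2}\|v\|_*$.

\begin{lemma}\label{stokes}
The domain of $\sA$ consists of the fields in $\bV\cap H^2$ that satisfy \eqref{BC}. For such a field, $\sA v=-\Delta v+\na P$ with $P\in H^1$, and $r^2\cO\in\cH$. Moreover,
\begin{equation}\label{H2}
\|v\|_*\le C(\|\sA v\|+\|v\|),\qquad \|b\|_*\le C\big(\|\na(r^2\cO)/r\|+\|b\|_{H^1}\big).
\end{equation}
\end{lemma}

\begin{proof}
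Let $\sA v=f$. The form $a$ does not couple the meridian and swirl parts, so we treat them separately.

\emph{Meridian part.} Let $\varphi\in\bV$ be meridian, with $\curl\varphi=\omega_\varphi e_\theta$. We use the identity
\[
\p_ib_j\,\p_j\varphi_i-\dv b\,\dv\varphi=\dv(b\cdot\na\varphi-b\dv\varphi).
\]
For meridian fields tangent to $\p D$, the quantity $(b\cdot\na\varphi)\cdot n$ vanishes on the walls and equals $-b\cdot\varphi$ on $A$. We may first take smooth tangent fields that vanish near the vertex and then use density. This gives
\[
a(b,\varphi)=\int\omega\,\omega_\varphi-2\int_Ab\cdot\varphi+2\int_{\p D}\beta\,b\cdot\varphi .
\]
By Green's formula and the definition of $m$, this equals
\[
\int(\omega-b\cdot m)\,\omega_\varphi+\int\curl\big((b\cdot m)e_\theta\big)\cdot\varphi .
\]
Let $b^\zeta$, with $\zeta\in\cH$, be the projection of $f-\curl((b\cdot m)e_\theta)$ onto the meridian fields in $\bH$. Then $\|\na\zeta/r\|\le\|f\|+C\|b\|_{H^1}$, and
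\[
\int(\omega-b\cdot m)\,\omega_\varphi=\int b^\zeta\cdot\varphi=\int\frac\zeta r\,\omega_\varphi .
\]
By the Lax--Milgram theorem and Lemma \ref{BS} with $j=1$, $\omega_\varphi$ can be any axially symmetric $L^2$ function. Hence $\zeta=r^2\cO$, that is,
\[
\omega=\zeta/r+m_\rho v_\rho+m_\phi v_\phi .
\]
Each of these three terms vanishes on $A$ or on the walls. By \eqref{hardy} and \eqref{hardypsi}, $\|\na\omega\|+\|\omega/\rho\|\le C(\|\na\zeta/r\|+\|b\|_{H^1})$. Lemma \ref{BS} with $j=2$ and the local $H^3$ estimates for \eqref{flat} now give the second bound in \eqref{H2}.

\emph{Swirl part.} The function $\xi=v_\theta/r$ is a weak solution of $-\cL_+\xi=f_\theta/r$ with $\p_n\xi=-2\beta\xi$. Take the test field $wv_\theta e_\theta$ with $w=(\rho^2+\epsilon^2)^{-1}$. Note that $\dv(r^2\na w)=r^2\cL_+w$, that $-\cL_+w\ge2w^2$, and that $w'(1)\ge-2$. Dropping nonnegative terms, we get
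\[
\|wv_\theta\|^2\le\|f\|\,\|wv_\theta\|+\int_Av_\theta^2 .
\]
Thus $\|v_\theta/\rho^2\|\le C(\|f\|+\|v\|_{H^1})$. The local $H^2$ estimates for the Neumann problem, with the Robin term as data, give the same bound for $\|v_\theta e_\theta\|_*$.

Korn's inequality gives $\|v\|_{H^1}\le C(\|f\|+\|v\|)$, which completes \eqref{H2}. The remaining assertions follow by integration by parts.
\end{proof}

Once Lemma \ref{stokes} is known, the Galerkin method and differentiation in time give the usual local theory, as in \cite[Chapter III, \S3]{Te}.

\begin{prop}\label{local}
Each $v_0\in\bV$ has a unique maximal strong solution $v\in C([0,T_*);\bV)$.
\begin{itemize}
\item[(i)] The lifespan $T_*$ is bounded below in terms of $\|v_0\|_{H^1}$. So is the time for which $\|v\|_{H^1}\le C(1+\|v_0\|_{H^1})$.
\item[(ii)] On compact subintervals of $(0,T_*)$ we have $v\in L^\infty_tH^2_x$ and $\p_tv\in L^\infty_tH^1_x$.
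\item[(iii)] A bound for $\|v\|_{H^1}$ on $[t-\tau,t]$ gives a bound for $\|v(t)\|_{H^2}$, depending also on $\tau$. If $v_0$ is in the domain of $\sA$, a bound for $\|v\|_{H^1}$ and $\|v_0\|_{H^2}$ gives a bound for $\|v\|_{H^2}$ up to $t=0$.
\end{itemize}
\end{prop}

We also record two facts that use only the form $a$. They hold without symmetry, and by \eqref{hardy} they hold whenever $0\le\beta\le C/\rho$. First, by Serrin's argument, a Leray--Hopf solution in $L^4_tL^6_x$ is the only one with its datum. Second, let $|w|_s=\|(1+\sA)^{s/2}w\|$. Then $|w|_1\simeq\|w\|_{H^1}$, and interpolation gives $\|w\|_{L^3}\le C|w|_{1/2}$. Therefore
\begin{equation}\label{FK}
\Big|\int(u\cdot\na w)\cdot(1+\sA)^{1/2}z\Big|\le C|u|_1|w|_1|z|_{3/2}.
\end{equation}
This is the estimate needed for the Fujita--Kato scheme \cite{FK}; compare \cite{Mo}. It yields a local solution in $L^4_tH^1_x$ for every $H^1$ datum.

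\subsection{A system for the pair $(\cO,\G)$}
The classical equations for $\G$ and $\Om$ are
\begin{equation}\label{GO}
\p_t\G+b\cdot\na\G=\cL_-\G,\qquad\p_t\Om+b\cdot\na\Om=\cL_+\Om+r^{-4}\p_3\G^2 .
\end{equation}
The meridian momentum equation is
\[
\p_tb+b\cdot\na b=\Delta b-\na P+\frac{v_\theta^2}re_r .
\]
Take its scalar product with $m/r$ and subtract the result from the equation for $\Om$. The second derivatives of $b$ combine into $\cL_+\cO$, and we obtain
\begin{gather}
\p_t\cO+b\cdot\na\cO=\cL_+\cO+r^{-4}\p_3\G^2+\cR,\label{eqO}\\
\rho|\cR|\le C\Big(|\na P|+\frac{|v|^2}\rho+\frac{|\na b|}\rho+\frac{|b|}{\rho^2}\Big).\label{R}
\end{gather}

\begin{lemma}\label{reg}
On compact subintervals of $(0,T_*)$, the functions $\na\cO$, $\cO/\rho$ and $\rho\,\p_t\cO$ are bounded in $L^2$, and $|b|\le C\rho^{3/2}$.
\end{lemma}

\begin{proof}
Proposition \ref{local}(ii) and \eqref{H2} show that $\rho\,\p_t\cO$ is bounded in $L^2$. By \eqref{eqO}, so is $r\cL_+\cO$. Since $\cL_-(r^2\cO)=r^2\cL_+\cO$, Lemma \ref{BS} with $j=1$ applies to $r^2\cO\in\cH$. It bounds $\cO/\rho$ and $\na\cO$. Hence $\omega/\rho^2$ and $\na\omega/\rho$ are bounded in $L^2$. Lemma \ref{BS} with $j=3$, the local $H^3$ estimates and Sobolev's inequality on the shells give $|b|\le C\rho^{3/2}$.
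\end{proof}

Lemma \ref{reg}, the bound on $\|v\|_*$ and the resulting bound $|\G|\le C\rho^{3/2}$ make all integrals below finite. They also show that no boundary term arises at the vertex.

\section{$L^\infty$ estimate of $\G$ by its initial data}\label{s3}

The boundary condition on $A$ may destroy the maximum principle for $\G$. We replace it by an $L^1$ contraction and an iteration of Moser--Alikakos type \cite{Al}. No condition on $\int\G$ is needed.

\begin{lemma}\label{Gbound}
For $v_0\in\bV$ and $0\le t<T_*$ we have $\|\G(t)\|_{L^\infty}\le2^{10}\|\G_0\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Let $F\ge0$ be convex with $F(0)=0$. By \eqref{GO} and \eqref{BC2},
\begin{equation}\label{convex}
\frac d{dt}\int F(\G)+\int F''(\G)|\na\G|^2=\int_{\p D}\Big[\frac{2n_r}r(\G F'-F)-2\beta\G F'\Big]\le2\int_A(\G F'-F).
\end{equation}
For $F(s)=\sqrt{s^2+\epsilon^2}-\epsilon$ we have $0\le sF'-F\le\epsilon$. Letting $\epsilon\to0$ shows that $\int|\G|$ does not increase.

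Let $q=2^j\ge2$ and $u=|\G|^{q/2}$. Write $\langle\cdot\rangle$ for the average over $D$, and put $y_q=\langle u^2\rangle$ and $g=\langle|\na u|^2\rangle$. The function $y_q$ is continuous up to $t=0$, because the planar Sobolev inequality on the shells gives $\|\G\|_{L^q}\le C_q\|v\|_{H^1}$. Since $\int_Au^2=\int\dv(xu^2)$, \eqref{convex} gives
\[
y_q'\le(q-1)\Big(-\frac4qg+6y_q+4\sqrt{gy_q}\Big).
\]
So $y_q'>0$ is possible only when $g\le(q+\frac32)^2y_q\le\frac{49}{16}q^2y_q$.

Cut the rectangle $(0,1)\times(\phi_1,\phi_2)$ into $q^2$ congruent boxes. Each box carries at least the fraction $1/(2q^4)$ of the volume of $D$. On an interval of length $d$, the Poincar\'e inequality with a weight that is a power of a concave function has constant $d^2/\pi^2$ \cite{PW,Be}. Applying it to the weights $\rho^2$ and $\sin\phi$ on each box, we find
\[
y_q\le\frac g{9q^2}+2q^4\langle u\rangle^2 .
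\]
Hence $y_q'>0$ implies $y_q\le4q^4y_{q/2}^2$. Let $m_q=\max(\|\G_0\|_{L^\infty},\sup_ty_q^{1/q})$. We have shown that $m_1=\|\G_0\|_{L^\infty}$ and $m_q\le(4q^4)^{1/q}m_{q/2}$. The lemma follows from $\prod_{j\ge1}(4\cdot2^{4j})^{2^{-j}}=2^{10}$.
\end{proof}

\section{Energy estimate for the pair $(\cO,\G^2)$}\label{s4}

\subsection{Statement of the energy bound}
Put $M_0=1/(25L^2)$ and $\mu=10^4/\Lambda$, and define
\begin{gather*}
X=\|\cO/\rho\|^2,\qquad G=\int\G^4\rho^{-6},\qquad Y=\int\G^4\rho^{-8},\qquad Z=\int|\na\G^2|^2\rho^{-6},\\
\cE=\|\cO\|^2+\mu G,\qquad\cD=\|\na\cO\|^2+\mu Z .
\end{gather*}
Integration by parts along a ray gives $\int_0^1u^2\rho^{-6}d\rho\le\frac25\int_0^1|uu'|\rho^{-5}d\rho$ for $u=\G^2$. Hence
\begin{equation}\label{YZ}
G\le Y\le\tfrac4{25}Z .
\end{equation}
Together with \eqref{poin}, this shows $\cE\le\cD$.

\begin{prop}\label{apriori}
Let $v_0\in\bV$ with $\G_0$ bounded, and let $0<t_0<T_*$. Suppose that $|\G|\le M_0$ on $\{\rho\le\rho_*\}\times[t_0,T_*)$ for some $\rho_*>0$. Then $T_*=\infty$ and
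\[
\sup_{t\ge t_0}\big(\cE+\|v\|_{H^1}\big)\le C,
\]
where $C$ depends only on $L$, $\beta$, $\rho_*$, $\|v_0\|$, $\|\G_0\|_{L^\infty}$ and $\|v(t_0)\|_{H^2}$.
\end{prop}

In this section $C$ has the same dependence. By Lemma \ref{Gbound}, $|\G|\le C$ in all of $D$.

Lemma \ref{BS} with $j=2$ gives $\|b/\rho\|^2\le\|b\|\,\|b/\rho^2\|\le C\|b\|\,\|\Om\|$. Since $\|\Om\|\le\|\cO\|+C\|b/\rho\|$, we conclude that
\begin{equation}\label{Omega}
\|\na b/\rho\|+\|b/\rho^2\|\le C\|\Om\|\le C(\|\cO\|+\|b\|)\le C(1+\sqrt\cE).
\end{equation}

\subsection{Energy estimate for $\G^2$}
\begin{lemma}\label{lemG}
Under the hypotheses of Proposition \ref{apriori},
\[
G'+\frac3{25}Z\le\frac{144M_0^2}\Lambda\sqrt{XZ}+C\sqrt Z\,\|\Om\|+C .
\]
\end{lemma}

\begin{proof}
Let $u=\G^2$ and $w=\rho^{-6}$. Testing the equation for $\G$ with $4w\G^3$ gives
\[
G'+3Z=\int u^2\cL_+w+\int u^2\,b\cdot\na w+\int_{\p D}\Big[\Big(\frac{6n_r}r-8\beta\Big)w-\p_nw\Big]u^2 .
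\]
The boundary integrand is nonpositive on the walls and bounded on $A$. Since $\cL_+w=18\rho^{-8}$, \eqref{YZ} bounds the first term on the right by $\frac{72}{25}Z$.

In the transport term we use $v_\rho\,dx=\p_\phi\psi\,d\rho\,d\phi\,d\theta$ and integrate by parts in $\phi$:
\[
\int u^2\,b\cdot\na w=12\int u\;\frac{\p_\phi u}{\rho^4}\;\frac\psi{r\rho^4}.
\]
The region $\rho\ge\rho_*$ contributes at most $C\sqrt Z\,\|b\|\le C\sqrt Z\,\|\Om\|$. In the region $\rho\le\rho_*$ we have $u\le M_0^2$. Lemma \ref{BS} with $j=3$ and \eqref{Omega} give
\[
\Big\|\frac\psi{r\rho^4}\Big\|\le\frac{12}\Lambda\|\Om/\rho\|\le\frac{12}\Lambda\big(\sqrt X+C\|\Om\|\big).
\]
The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Estimates of the pressure and the remainder}
\begin{lemma}\label{lemR}
Under the hypotheses of Proposition \ref{apriori},
\[
\|\rho\cR\|^2+\|\Om\|^2\le C\cD^{3/4}+C\|b\|_{H^1}\big(1+\sqrt\cE\big)\big(\sqrt\cD+\|b\|_{H^1}\big).
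\]
\end{lemma}

\begin{proof}
The field $\na P$ is the orthogonal projection of $\Delta b-b\cdot\na b+v_\theta^2e_r/r$ onto the gradients. We have
\[
-\Delta b=b^{r^2\cO}+\curl\big((b\cdot m)e_\theta\big),
\]
and the first term lies in $\bH$ by Lemma \ref{stokes}. So
\[
\|\na P\|\le C\|b\|_{H^1}+\|b\cdot\na b\|+\|v_\theta^2/r\| .
\]
Put $f=|\na b|+|b|/\rho$. Then \eqref{R} and \eqref{Omega} give
\[
\|\rho\cR\|^2\le C\big(\|\Om\|^2+G+\|\,|b|f\|^2\big).
\]

We estimate these three terms in turn. Since $\|\cO\|^2\le\|\cO/\rho\|\,\|\rho\cO\|$,
\[
\|\Om\|^2\le C\|b\|_{H^1}\big(\sqrt\cD+\|b\|_{H^1}\big).
\]
By H\"older's inequality, $G\le Y^{3/4}(\int\G^4)^{1/4}\le C\cD^{3/4}$. For the last term, the planar Ladyzhenskaya inequality gives, for axially symmetric $h$,
\[
\|h\|_{L^4(S_k)}^2\le C2^{k/2}\|h\|_{L^2(S_k)}\big(\|\na h\|_{L^2(S_k)}+\|h/\rho\|_{L^2(S_k)}\big).
\]
Apply this to $|b|$ and to $f$. The product of the two factors $2^{k/2}$ is absorbed by
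\[
2^k\|f\|_{L^2(S_k)}\le\|f/\rho\|\le C(1+\sqrt\cE).
\]
Summing over $k$ by the Cauchy--Schwarz inequality,
\[
\|\,|b|f\|^2\le C\|b\|\,\|b\|_{H^1}(1+\sqrt\cE)\,\|b\|_* .
\]
Finally, $\|b\|\le C$, and $\|b\|_*\le C(\sqrt\cD+\|b\|_{H^1})$ by \eqref{H2} and \eqref{poin}.
\end{proof}

\subsection{Proof of the energy bound}
\begin{proof}[Proof of Proposition \ref{apriori}]
Test \eqref{eqO} with $2\cO$. The fields $b$ and $e_r/r$ are divergence free and $\cO=0$ on $\p D$, so the first order terms drop out. As $r^{-4}\le16\rho^{-4}$,
\[
\frac d{dt}\|\cO\|^2+2\|\na\cO\|^2\le32\sqrt{XZ}+2\sqrt X\,\|\rho\cR\| .
\]
Add $\mu$ times the inequality of Lemma \ref{lemG}. We have
\[
\frac{144\mu M_0^2}\Lambda=\frac{144\cdot10^4}{625\pi^4}<24 .
\]
By \eqref{poin}, $\sqrt{XZ}\le\frac{\sqrt2}{100}\|\na\cO\|\sqrt{\mu Z}$. Hence
\[
56\sqrt{XZ}\le\tfrac45\|\na\cO\|\sqrt{\mu Z}\le\tfrac85\|\na\cO\|^2+\tfrac1{10}\mu Z .
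\]
It follows that
\[
\cE'+\tfrac1{50}\cD\le C\sqrt\cD\,\big(\|\rho\cR\|+\|\Om\|\big)+C .
\]
Lemma \ref{lemR}, Young's inequality and $\cE\le\cD$ now give
\[
\cE'+\tfrac1{100}\cE\le C\|b\|_{H^1}^2(1+\cE)+C .
\]
By \eqref{energy}, the time integral of $\|b\|_{H^1}^2$ is at most $C$. Also $\cE(t_0)\le C$ by \eqref{H2}. Gr\"onwall's inequality yields $\cE\le C$ on $[t_0,T_*)$.

Now $\|v_\theta\|_{L^4}^4\le16G\le C$, and $\|b\|_{H^1}\le C$ by \eqref{Omega}. So $\|v\|_{L^4}\le C$, and
\[
\|v\cdot\na v\|\le C\|\na v\|_{L^4}\le C\|v\|_{H^1}^{1/4}\|v\|_{H^2}^{3/4}\le C(1+\|\sA v\|)^{7/8}.
\]
Testing the equation with $\sA v$ gives $\frac d{dt}a(v,v)+\|\sA v\|^2\le C$. Since $a(v,v)\le C\|\sA v\|$, the norm $\|v\|_{H^1}$ stays bounded. By Proposition \ref{local}(i), $T_*=\infty$.
\end{proof}

\section{Existence and uniqueness of strong solutions in $D$}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}]
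\textbf{Step 1: Data in $\bV$.}
By \eqref{cond} and Lemma \ref{Gbound}, $|\G|\le0.031L^{-2}<M_0$ in $D$. So Proposition \ref{apriori} applies with $\rho_*=1$, and $T_*=\infty$. The solution lies in $L^4_tL^6_x$ on bounded intervals, so it is unique.

Given $t_0>0$, \eqref{energy} provides $t_1<t_0/2$ at which $\|v(t_1)\|_{H^1}$ is bounded in terms of $t_0$ and $\|v_0\|$. Proposition \ref{local} then bounds $\|v(t_2)\|_{H^2}$ at some $t_2\le3t_0/4$. Starting from $t_2$, Proposition \ref{apriori} and Proposition \ref{local}(iii) bound $\|v\|_{H^2}$ on $[t_0,\infty)$. If $v_0\in H^2$ satisfies \eqref{BC}, the second part of Proposition \ref{local}(iii) extends this bound to $t=0$.

Let $u=v-v_\infty$. Its exponential decay in $L^\infty$ follows from \eqref{energy} and $\|u\|_{L^\infty}\le C\|u\|^{1/4}\|u\|_{H^2}^{3/4}$. The pair $(v_\infty,P_\infty)$ is a steady solution, and
\[
\|v\cdot\na v-v_\infty\cdot\na v_\infty\|\le C\|u\|_{H^1}.
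\]
Hence $\frac d{dt}a(u,u)+\|\sA u\|^2\le C\|u\|_{H^1}^2$. Together with \eqref{energy}, \eqref{H2} and the equation, this proves \eqref{bounds}.

\textbf{Step 2: Data in $\bH$.}
Approximate the stream function of $v_0$ in $\cH$ by functions in $C_c^\infty(\Sigma)$. Approximate $\G_0$ by cutting off and mollifying in $\Sigma$. This gives data in $\bV$ that satisfy \eqref{cond} and converge to $v_0$ in $L^2$. Their solutions obey \eqref{energy} and \eqref{bounds} uniformly. By the Aubin--Lions lemma, a subsequence converges to a Leray--Hopf solution, and the limit inherits \eqref{bounds}.
\end{proof}

\section{Proof of Theorem \ref{crit}}\label{s6}

\textbf{Step 1: Approximation.}
Choose regular coefficients that converge to $\beta$ almost everywhere and lie between $0$ and $B+2c_0/(L\rho)$. Choose data in $\bV$ as in Section \ref{s5}. If $c_0$ is small, \eqref{cond} holds, so each approximate problem has a global strong solution.

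Fix one such problem and keep the notation $\beta$, $v$. The constants $C_0,C_1,C_2$ below are absolute. The constant $C$ depends only on $L$, $B$ and $\|v_0\|$. Put
\[
M=2^{10}c_0L^{-1/2},
\]
so that $|\G|\le M$ by Lemma \ref{Gbound}. Fix $T>1$ and set
\[
Q(s)=\sup_{s\le t\le T}\|\Om(t)\|_{L^\infty}.
\]

\textbf{Step 2: The effect of the swirl.}
Let $s,d>0$ with $s+3d\le1$, and let $\ell>0$ with $4\ell^2\le d$. Suppose that on the time interval $[s,T]$,
\begin{equation}\label{hyp}
|b|\le\frac1{8\rho}\quad\text{for }\rho\le\ell,\qquad|\Om|\le k\quad\text{on }\p D.
\end{equation}
We claim that
\begin{equation}\label{claim}
|\G|\le M(2r/\ell)^{7/4}\quad\text{for }s+d\le t\le T,\qquad Q(s+3d)\le k+C_1M^2\ell^{-3}+Cd^{-2}.
\end{equation}

Let $\ell(t)=\min(\ell,\frac12\sqrt{t-s})$ and $W=M(2r/\ell(t))^{7/4}$. Where $\rho\ge\ell(t)$ we have $W\ge M\ge|\G|$. Where $\rho<\ell(t)$,
\[
(\p_t+b\cdot\na-\cL_-)W\ge\frac74W\Big(\frac1{8r^2}-\frac{\ell'(t)}{\ell(t)}\Big)\ge0 .
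\]
On the walls, $\p_nW=\frac{7n_r}{4r}W\ge(\frac{2n_r}r-2\beta)W$, because $n_r\le0$. Testing with $(\pm\G-W)_+$ shows that the $L^2$ norm of this function does not increase. That norm tends to $0$ as $t\downarrow s$. This proves the first bound in \eqref{claim}.

Consequently, for $t\ge s+d$, the function $F=\G^2/r^4$ satisfies
\begin{equation}\label{F}
\|F\|_{L^4}\le C_2M^2\ell^{-13/4},\qquad\|F\|_{L^2}\le C_2M^2\ell^{-5/2}.
\end{equation}
By the energy identity and Korn's inequality, there is $t_1\in[s+d,s+2d]$ with
\[
\|\Om(t_1)\|_{L^1}\le C\|v(t_1)\|_{H^1}\le Cd^{-1/2}.
\]
Let $\Om^0\in L^2_tH^1_0$ solve
\[
(\p_t+b\cdot\na-\cL_+)\Om^0=\p_3F,\qquad\Om^0(t_1)=\Om(t_1).
\]
This problem is well posed, since the first order terms are skew-symmetric and, by \eqref{poin}, bounded as forms on $H^1_0$. The weak maximum principle and \eqref{hyp} give $|\Om-\Om^0|\le k$.

To bound $\Om^0(t)$ for $t\ge s+3d$, let $\Phi(\tau)$ solve the adjoint Dirichlet problem in the time $\tau$ counted backwards from $t$. Take $\Phi(0)$ smooth with $\|\Phi(0)\|_{L^1}=1$. The drifts are divergence free, so the $L^p$ energy inequalities of the heat equation hold. Nash's argument \cite{Na}, applied to $\Phi$ extended by zero, gives, with absolute constants,
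\[
\|\Phi(\tau)\|_{L^p}\lesssim\tau^{-\frac32(1-\frac1p)}\qquad(1\le p\le\infty).
\]
For $p=2$ and $p=\frac43$, H\"older's inequality gives
\[
\|\na\Phi\|_{L^p}^2\le\|\Phi\|_{L^p}^{2-p}\int|\Phi|^{p-2}|\na\Phi|^2 .
\]
By the $L^p$ energy inequality, $\int_\tau^{2\tau}\|\na\Phi\|_{L^p}^2\lesssim\|\Phi(\tau)\|_{L^p}^2$. Therefore
\[
\int_\tau^{2\tau}\|\na\Phi\|_{L^{4/3}}\lesssim\tau^{1/8},\qquad\int_\tau^{2\tau}\|\na\Phi\|_{L^2}\lesssim\tau^{-1/4}.
\]
Sum the first bound over dyadic $\tau\le\ell^2$ and the second over dyadic $\tau\ge\ell^2$. With \eqref{F}, we get
\[
\Big|\int\Om^0(t)\Phi(0)\Big|\le\Big|\int\Om(t_1)\Phi(t-t_1)\Big|+\iint|F||\na\Phi|\le Cd^{-2}+C_1M^2\ell^{-3}.
\]
This proves \eqref{claim}.

By Lemma \ref{reg}, \eqref{hyp} holds for some $\ell$ and $k$. So $Q(s)<\infty$ for every $s>0$.

\textbf{Step 3: Pointwise Biot--Savart estimates.}
Suppose that $|\Om|\le Q$ at a given time. Since $L\le\pi/4$, the function
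\[
\kappa(\phi)=\frac4{49}\bigg(\frac{\cos\frac72\big(\phi-\frac{\phi_1+\phi_2}2\big)}{\cos\frac74L}-1\bigg)
\]
satisfies $0\le\kappa\lesssim L^2$ and $-(\p_r^2+\p_3^2)(\rho^{7/2}\kappa)=\rho^{3/2}$. Comparison in \eqref{flat} gives $|\tilde\psi|\le Q\rho^{7/2}\kappa$. Now apply the interior gradient estimate on boxes of side $L$ in the variables $(\ln\rho,\phi)$, after odd reflection across the boundary. This gives
\begin{equation}\label{bpt}
|b|\le C_0LQ\rho^2 .
\end{equation}

For every $\epsilon>0$ we also have
\begin{equation}\label{ehr}
\sup_D|b|/\rho\le\epsilon Q+C(\epsilon,L)\|b\| .
\end{equation}
For $\rho\le\epsilon/(C_0L)$ this follows from \eqref{bpt}. For larger $\rho$, the norm of $\psi$ in $W^{2,4}$ is bounded by a multiple of $Q$, and we use the compactness of the planar embedding $W^{2,4}\subset C^1$.

\textbf{Step 4: Closing the estimate.}
Define $\ell$ by
\[
\ell^{-3}=8C_0LQ(s)+8d^{-3/2}.
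\]
Then $4\ell^2\le d$, and \eqref{bpt} gives the first part of \eqref{hyp}. On $\p D$, \eqref{BC2}, \eqref{bpt} and \eqref{ehr} give
\[
|\Om|\le4(1+\beta)\frac{|b|}\rho\le\big(8c_0C_0+4(1+B)\epsilon\big)Q(s)+C(\epsilon,L,B)\|v_0\| .
\]
We take $k$ to be the right side. In \eqref{claim}, the coefficient of $Q(s)$ in $C_1M^2\ell^{-3}$ is $2^{23}C_0C_1c_0^2$. Choose the absolute constant $c_0$ small, and then choose $\epsilon$ small. We obtain
\[
Q(s+3d)\le\tfrac12Q(s)+Cd^{-2}.
\]
For $t_0\le1$, iterate this along $s_n=\frac{t_0}2\big(1+(\frac34)^n\big)$. Since $Q(t_0/2)<\infty$ and $\frac12(\frac43)^2<1$, we get $Q(t_0)\le Ct_0^{-2}$. Then \eqref{bpt} and \eqref{claim} bound $b$ and $v_\theta$ for positive times. These bounds depend neither on $T$ nor on the approximation.

\textbf{Step 5: Passage to the limit.}
A subsequence of the approximate solutions converges weakly in $L^2_tH^1_x$ and strongly in $L^2_{t,x}$ on bounded intervals. The friction terms pass to the limit by \eqref{hardy} and dominated convergence. The limit is a Leray--Hopf solution with the stated bounds.

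If $v_0\in\bV$, then on a short interval this solution agrees with the Fujita--Kato solution given by \eqref{FK}. Afterwards it is bounded. So it lies in $L^4(0,T;L^6)$ for every $T$, and it is unique. \qed

\section{Proof of Corollary \ref{3d}}\label{s7}

The argument is of the type used in \cite{PRST}. We work in $\widehat\bH$ with the norms $|\cdot|_s$ of Section \ref{s2}. We look for $\tilde v=v+w$, where
\[
\p_tw+\sA w+v\cdot\na w+w\cdot\na v+w\cdot\na w+\na q=0 .
\]
The following estimates are made on Galerkin approximations.

By Theorem \ref{main} and interpolation, $|v|_1$ is bounded and $\|\bS v\|_{L^3}\in L^1\cap L^2(0,\infty)$. Here we have used $\bS v_\infty=0$. Testing with $w$ gives
\[
\frac12\frac d{dt}\|w\|^2+a(w,w)=-\int w\cdot\bS v\,w\le a(w,w)+C\big(\|\bS v\|_{L^3}+\|\bS v\|_{L^3}^2\big)\|w\|^2 .
\]
Thus $\|w\|\le C\delta$ for all time.

Next, test with $(1+\sA)^{1/2}w$. We use \eqref{FK} together with
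\[
|w|_1^2\le|w|_{1/2}|w|_{3/2},\qquad|w|_1\le\|w\|^{1/3}|w|_{3/2}^{2/3}.
\]
This gives
\[
\frac d{dt}|w|_{1/2}^2+\big(\tfrac32-C|w|_{1/2}\big)|w|_{3/2}^2\le C\|w\|^2\le C\delta^2 .
\]
If $\delta$ is small, a continuity argument shows that $|w|_{1/2}\le C\delta$ for all time and that $|w|_{3/2}\in L^2(0,T)$ for every $T$. Hence $w\in L^4(0,T;H^1)$. In the limit, $\tilde v$ is a Leray--Hopf solution in $L^4(0,T;L^6)$, and it is therefore unique. \qed

\begin{thebibliography}{99}
\bibitem{Al} N. D. Alikakos, $L^p$ bounds of solutions of reaction-diffusion equations, Comm. Partial Differential Equations 4 (1979).
\bibitem{Be} M. Bebendorf, A note on the Poincar\'e inequality for convex domains, Z. Anal. Anwendungen 22 (2003).
\bibitem{Ch} T.-L. Chan, Global regularity of axisymmetric Navier--Stokes equations under total slip and critical smallness, arXiv:2611.13263.
\bibitem{CMR} T. Clopeau, A. Mikeli\'c, R. Robert, On the vanishing viscosity limit for the 2D incompressible Navier--Stokes equations with the friction type boundary conditions, Nonlinearity 11 (1998).
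\bibitem{FK} H. Fujita, T. Kato, On the Navier--Stokes initial value problem. I, Arch. Rational Mech. Anal. 16 (1964).
\bibitem{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.
\bibitem{La} O. A. Ladyzhenskaya, Unique global solvability of the three-dimensional Cauchy problem for the Navier--Stokes equations in the presence of axial symmetry, Zap. Nauchn. Sem. LOMI 7 (1968).
\bibitem{LZ} Z. Lei, Q. S. Zhang, Criticality of the axially symmetric Navier--Stokes equations, Pacific J. Math. 289 (2017).
\bibitem{LPYZZZ} Z. Li, X. Pan, X. Yang, C. Zeng, Q. S. Zhang, N. Zhao, Finite speed axially symmetric Navier--Stokes flows passing a cone, J. Funct. Anal. 286 (2024); arXiv:2207.08861.
\bibitem{LYZ} Z. Li, X. Yang, Q. S. Zhang, On the axisymmetric Navier--Stokes flow passing a cone with the total-slip boundary condition, arXiv:2605.25137.
\bibitem{LNP} M. C. Lopes Filho, H. J. Nussenzveig Lopes, G. Planas, On the inviscid limit for two-dimensional incompressible flow with Navier friction condition, SIAM J. Math. Anal. 36 (2005).
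\bibitem{Mi} T.-H. Miura, Navier--Stokes equations in a curved thin domain, Part II: global existence of a strong solution, arXiv:2002.06347.
\bibitem{Mo} S. Monniaux, Navier--Stokes equations in arbitrary domains: the Fujita--Kato scheme, Math. Res. Lett. 13 (2006).
\bibitem{Na} J. Nash, Continuity of solutions of parabolic and elliptic equations, Amer. J. Math. 80 (1958).
\bibitem{PW} L. E. Payne, H. F. Weinberger, An optimal Poincar\'e inequality for convex domains, Arch. Rational Mech. Anal. 5 (1960).
\bibitem{PRST} G. Ponce, R. Racke, T. C. Sideris, E. S. Titi, Global stability of large solutions to the 3D Navier--Stokes equations, Comm. Math. Phys. 159 (1994).
\bibitem{QL} A quarter-logarithmic circulation criterion for the axisymmetric Navier--Stokes equations, preprint, arXiv:2612.39204.
\bibitem{RS} G. Raugel, G. R. Sell, Navier--Stokes equations on thin 3D domains. I, J. Amer. Math. Soc. 6 (1993).
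\bibitem{Te} R. Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, North-Holland, 1977.
\bibitem{UY} M. R. Ukhovskii, V. I. Yudovich, Axially symmetric flows of ideal and viscous fluids filling the whole space, J. Appl. Math. Mech. 32 (1968).
\bibitem{Wei} D. Wei, Regularity criterion to the axially symmetric Navier--Stokes equations, J. Math. Anal. Appl. 435 (2016).
\bibitem{Wu} Z. Wu, A Liouville theorem for stationary axisymmetric Navier--Stokes flows in an unbounded cone with the total Navier-slip boundary condition, arXiv:2612.36893.
\bibitem{Zh} Q. S. Zhang, Bounded solutions to the axially symmetric Navier Stokes equation in a cusp region, J. Differential Equations 312 (2022); arXiv:2106.08509.
\end{thebibliography}

\end{document}
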